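\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\CP{{\mathbb{CP}}}
\def\K{{\rm K}}
\def\KU{{\rm KU}}
\def\U{{\rm U}}
\def\Op{{\rm Op}}
\def\Alt{{\rm Alt}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\Res{\mathop{\rm Res}}
\def\blam{\overline{\lambda}}
\def\cL{{\mathcal L}}

\begin{document}
\title[Power operations are dense in twisted K-theory]{Power operations are dense among all operations in twisted K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the natural operations in twisted complex K-theory. Interpolation of integer-valued polynomials shows that exterior powers and their conjugates generate a dense set of operations, apart from a single determinant. This proves over the integers a statement that Atiyah and Segal expected to hold over the rationals.
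\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper classifies the operations in twisted K-theory. Let $X$ range over finite CW complexes with a twist $\tau\colon X\to K(\Z,3)$. An \emph{operation of weight $n$} is a map of sets
\[
\theta\colon \K^\tau(X)\to \K^{n\tau}(X),\qquad n\in\Z,
\]
that is natural in $(X,\tau)$. Such operations form a topological abelian group $\Op(n)$. Its basic open subgroups are indexed by $N\ge 0$, and consist of the operations with $\theta(x)=0$ whenever $\dim X\le N$ and $|{\rm rank}\, x|\le N$. The operations of weight~$1$ are called \emph{internal}.

Tensor powers of Fredholm operators and complex conjugation supply operations
\[
\lambda^i\colon \K^\tau(X)\to \K^{i\tau}(X),\qquad \blam^i\colon \K^\tau(X)\to \K^{-i\tau}(X),\qquad \blam^i(x)=\lambda^i(\overline x),
\]
that extend the classical exterior powers \cite[\S10]{AS06}. Grade the polynomial ring
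\[
R=\Z[\lambda^1,\lambda^2,\dots,\blam^1,\blam^2,\dots]
\]
by giving $\lambda^i$ weight $i$ and $\blam^i$ weight $-i$. We obtain homomorphisms $R_n\to \Op(n)$. Atiyah and Segal expected that, over $\Q$, these give a dense set of internal operations \cite[\S10]{AS06}. We prove this, and no denominators are needed.

\begin{thm}\label{thm:A}
For $n\ne0$ the image of $R_n\to\Op(n)$ is dense. Likewise, $R_n\otimes\Q$ is dense among the operations with values in $\K^{n\tau}(X)\otimes\Q$. For $n=0$ the closure $\overline{R_0}$ of the image sits in an exact sequence
\[
0\to \overline{R_0}\to \Op(0)\xrightarrow{\chi}\Z\to 0,
\]
and the determinant line bundle of rank zero classes maps to $1$.
\end{thm}

Thus in any bounded range of dimensions and ranks, an internal operation is equal to an integer polynomial in the $\lambda^i$ and $\blam^i$. Atiyah and Segal also suspected that the monomials of weight $1$ are more than one needs. The proof singles out one monomial for each partition. We state this for classes of rank zero, which are the only classes when $X$ is connected and $\tau$ has infinite order \cite[\S3]{AS06}.

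\begin{cor}\label{cor:A}
On classes of rank zero, the monomials
\[
\lambda^{1+i_1+\dots+i_d}\,\blam^{i_1}\cdots\blam^{i_d},\qquad i_1\ge\dots\ge i_d\ge1,\quad d\ge0,
\]
span a dense subgroup of the internal operations.
\end{cor}

\begin{rmk}
Power operations in ordinary K-theory are due to Atiyah \cite{Ati66}. Twisted versions were constructed by Donovan and Karoubi \cite{DK70}, Atiyah and Segal \cite{AS06}, and Karoubi \cite{Kar07}. Berwick-Evans and Guo \cite{BG24} construct total power operations, in Real and equivariant generality, on the quotient of the space of Fredholm operators by the projective unitary group. Fok \cite{Fok21} computes twisted Adams operations for compact Lie groups. These papers produce and compute operations. The question here is whether there are any others, and we answer it by computing the twisted K-theory of the homotopy quotient.
\end{rmk}

\begin{rmk}
Without twists, density is classical: the operations $\gamma^i$ are polynomials in the $\lambda^j$, and are power series generators for the K-theory of $B\U$. As Atiyah and Segal point out, this argument breaks down because $\gamma^i$ is a sum of terms of different weights.
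\end{rmk}

The proof has two ingredients, which we describe next.

\subsection{Homogeneous operations}

Line bundles act as automorphisms of the trivial twist. So an operation of weight $n$ restricts to an operation in ordinary K-theory that is \emph{homogeneous of weight $n$}, meaning that
\[
\theta(L\otimes x)=L^n\otimes\theta(x)
\]
for every line bundle $L$. This turns out to be the only constraint.

\begin{thm}\label{thm:B}
Restriction to the trivial twist is an isomorphism of topological groups from $\Op(n)$ onto the ordinary operations that are homogeneous of weight $n$. The same holds for operations with finitely many inputs, all twisted by $\tau$, and with each input and the output in either degree.
\end{thm}

In particular, all constructions of the twisted $\lambda^i$ agree, and every homogeneous identity among ordinary operations remains true with twists. The proof adapts Khorami's universal coefficient theorem \cite{Kho11} to multiples of the twist.

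\subsection{Koschorke operations}

The space of Fredholm operators of index $r$ is stratified by the dimensions $a$ and $b$ of the kernel and cokernel, where $a-b=r$. The Thom classes of the strata determine Koschorke's characteristic classes \cite{Kos70}; see \cite[\S9]{AS06}. We write down K-theoretic versions of these classes,
\[
\kappa(I|J),\qquad I\in\Z^a,\quad J\in\Z^b.
\]
They are operations on classes of rank $r$, homogeneous of weight
\begin{equation}\label{eq:w}
w(I,J)=|I|+|J|+a-\tfrac12 r(r+1),
\end{equation}
where $|I|$ is the sum of the entries of $I$. Let $\Alt_{a,b}(n)$ be the group of integer-valued polynomial functions on the hyperplane $\{w=n\}\subset\Z^a\times\Z^b$ that are antisymmetric in $I$ and in $J$. Write $\Op(n)=\prod_r\Op_r(n)$ according to the rank of the input.

\begin{thm}\label{thm:C}
There is an isomorphism of topological groups
\[
\Op_r(n)\simeq\prod_{a-b=r}\Hom(\Alt_{a,b}(n),\Z)
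\]
that sends $\kappa(I|J)$ to evaluation at $(I,J)$. The factors with $b\ge c$ make up the subgroup of operations that vanish on $[E]-[E']$ for all vector bundles with ${\rm rank}\,E'<c$.
\end{thm}

This filtration respects weights, and takes the place of the $\gamma$-filtration. To deduce Theorem~\ref{thm:A}, we note that an integer-valued polynomial on the hyperplane is determined modulo every prime by its values at points with exactly one negative coordinate. At those points a residue calculation expresses $\kappa(I|J)$ through power operations.

\subsection{Outline and conventions}

The operations $\kappa(I|J)$ are constructed in \S\ref{sec:ordinary}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:descent}, and Theorem~\ref{thm:A} in \S\ref{sec:density}. We treat torsion twists and graded twists in \S\ref{sec:variants}. The algebra of integer-valued polynomials is collected in Appendix~\ref{sec:appendix}. We do not treat Real or equivariant K-theory.

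A morphism $(X,\tau)\to(X',\tau')$ is a map $f$ together with a homotopy $\tau\simeq\tau'f$. Groups of the form $\Hom(M,\Z)$ and $\Hom(M,\Q)$ carry the topology of pointwise convergence, with discrete target. We write $\Lambda=\Z[\lambda^1,\lambda^2,\dots]\subset R$, and $P\simeq\CP^\infty$ for the projective unitary group of Hilbert space. Pairing with the powers $L^k$ of the universal line bundle identifies the Pontryagin ring $\K_0(P)$ with the ring
\[
A=\{f\in\Q[k]\mid f(\Z)\subset\Z\},
\]
and $\K_1(P)=0$ \cite{AHS71}. Finally, $\Z(n)$ is the $A$-module $\Z$ on which $f$ acts by $f(n)$.

\section{Koschorke operations in ordinary K-theory}\label{sec:ordinary}

\subsection{Stable families of power series}

Let $F_r=\{r\}\times B\U$, so that $\K^0(F_r)$ is the group of ordinary operations on classes of rank $r$. For $m,m'\ge0$ with $m-m'=r$, take variables $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_{m'})$. A \emph{stable family} is a sequence of elements
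\[
\theta_{m,m'}(u|v)\in\Z[[u_s-1,v_t-1]]^{\Sigma_m\times\Sigma_{m'}}=\K^0(B\U(m)\times B\U(m'))
\]
such that $\theta_{m+1,m'+1}(z,u|z,v)=\theta_{m,m'}(u|v)$.

\begin{lem}\label{lem:stable}
Evaluation on differences of vector bundles identifies $\K^0(F_r)$ with the group of stable families. The skeletal filtration corresponds to the filtration by order of vanishing at $u_s=v_t=1$.
\end{lem}

\begin{proof}
An operation clearly gives a stable family. Conversely, a stable family can be evaluated on a pair of bundles $(E,E')$. By the splitting principle the value is unchanged on adding one bundle to both, so it depends only on $[E]-[E']$. These constructions are mutually inverse. The last statement holds on each $B\U(m)\times B\U(m')$, and every map from a connected finite complex to $F_r$ factors through one of these spaces.
\end{proof}

For example, exterior powers and the determinant are the families given by
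\[
\sum_{i\ge0}\lambda^iz^i=\frac{\prod_s(1+u_sz)}{\prod_t(1+v_tz)},\qquad \det=\frac{\prod_s u_s}{\prod_t v_t}.
\]
The next lemma is a form of the characterization of supersymmetric polynomials in \cite{Ste85}.

\begin{lem}\label{lem:poly}
A stable family of homogeneous polynomials of degree $n$ in $u$ and $v$ is given by an element of $\Lambda_n$.
\end{lem}

\begin{proof}
Call the family $\theta$. The symmetric polynomials $\theta(u|0)$ are compatible with setting $u_1=0$, so there is an $f\in\Lambda_n$ with $\theta(u|0)=f(u|0)$. The family $(\theta-f)(u-1|v-1)$ is stable, and the corresponding operation vanishes on $[E]-[E']$ when $E'$ is trivial. Every class on a finite complex has this form, so $\theta=f$ by Lemma~\ref{lem:stable}.
\end{proof}

\subsection{A determinantal basis}

Set
\[
C(u|v)=\frac{\prod_{s,t}(u_s-v_t)}{\prod_{s<s'}(u_{s'}-u_s)\prod_{t<t'}(v_t-v_{t'})}.
\]

\begin{defn}
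Let $a,b\ge0$ with $a-b=r$. For $f_1,\dots,f_a,g_1,\dots,g_b\in\Z[[z-1]]$, define
\begin{equation}\label{eq:kappa}
\kappa(f|g)(u|v)=C(u|v)\cdot\det\begin{pmatrix}(u_s-v_t)^{-1}& f_\mu(u_s)\\ g_\nu(v_t)&0\end{pmatrix}.
\end{equation}
The matrix has $m+b$ rows, indexed by $s$ and $\nu$, and $m'+a$ columns, indexed by $t$ and $\mu$. The \emph{Koschorke operation} $\kappa(I|J)$ of \emph{type} $(a,b)$ is obtained by taking $f_\mu=z^{i_\mu}$ and $g_\nu=z^{j_\nu}$. When $I$ and $J$ have nonnegative entries, $\kappa^\circ(I|J)$ is obtained by taking $f_\mu=(z-1)^{i_\mu}$ and $g_\nu=(z-1)^{j_\nu}$.
\end{defn}

\begin{rmk}
For nonnegative indices, \eqref{eq:kappa} is the formula of Moens and Van der Jeugt for supersymmetric Schur polynomials \cite{MV03}. Laurent polynomials of this kind, and the triangularity argument below, are familiar from the character theory of $\mathfrak{gl}(m|m')$ \cite{SV11,HR18,Ser19}. We prove the facts that we use.
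\end{rmk}

\begin{lem}\label{lem:kappa}
\begin{enumerate}
\item The series $\kappa(f|g)$ form a stable family.
\item The family vanishes for $m'<b$. For $(m,m')=(a,b)$ it equals
\[
\pm\prod_{s,t}(u_s-v_t)\cdot\frac{\det(f_\mu(u_s))}{\prod_{s<s'}(u_{s'}-u_s)}\cdot\frac{\det(g_\nu(v_t))}{\prod_{t<t'}(v_{t'}-v_t)}.
\]
\item The family $\kappa(I|J)$ is homogeneous of degree $w(I,J)$ in $u$ and $v$, and $\kappa^\circ(I|J)$ is homogeneous of that degree in $u-1$ and $v-1$.
\item If $I$ and $J$ have nonnegative entries, then $\kappa(I|J)\in\Lambda$.
\item If $r=0$, then $\kappa(I|J)(-x)=(-1)^b\kappa(J|I)(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The determinant times $\prod(u_s-v_t)$ is an integral power series that is antisymmetric in $u$ and in $v$. It is therefore divisible by the denominator of $C$, with symmetric quotient. Now set $u_1=v_1$. The determinant times $u_1-v_1$ becomes the minor obtained by deleting the first row and column, and $C/(u_1-v_1)$ becomes the function $C$ of the remaining variables. This proves~(1).

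The last $b$ rows are supported in $m'$ columns. So the determinant vanishes when $m'<b$, and is block triangular when $m'=b$. This proves~(2).

Each nonzero term of the determinant has $m-a=m'-b$ factors from the upper left block. The degree in~(3) is therefore
\[
mm'-\tbinom m2-\tbinom{m'}2-(m-a)+|I|+|J|=w(I,J).
\]
For nonnegative indices the argument for~(1) produces polynomials, so (4) follows from Lemma~\ref{lem:poly}.

For~(5), interchange $u$ and $v$. This multiplies $C$ by $(-1)^m$. After transposing the matrix, it exchanges $I$ with $J$ and negates the upper left block, which contributes the sign $(-1)^{m-b}$.
\end{proof}

Let $\Alt_{a,b}$ be the group of integer-valued polynomials on $\Z^a\times\Z^b$ that are antisymmetric in $I$ and in $J$. Let $f\in A$ act on it as multiplication by $f\circ w$. Tensoring with line bundles also makes $\K_0(F_r)$ an $A$-module. By the K\"unneth theorem, an operation $\theta$ is homogeneous of weight $n$ if and only if
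\begin{equation}\label{eq:linear}
\langle f\cdot y,\theta\rangle=f(n)\langle y,\theta\rangle\qquad\text{for all } f\in A,\ y\in\K_0(F_r).
\end{equation}

\begin{prop}\label{prop:even}
The operations $\kappa^\circ(I|J)$ with $0\le i_1<\dots<i_a$ and $0\le j_1<\dots<j_b$ form a topological basis of $\K^0(F_r)$. Sending $y$ to the functions $(I,J)\mapsto\langle y,\kappa(I|J)\rangle$ gives an isomorphism of $A$-modules
\[
\K_0(F_r)\xrightarrow{\sim}\bigoplus_{a-b=r}\Alt_{a,b}.
\]
\end{prop}

\begin{proof}
A stable family is the sum of its homogeneous components in $u-1$ and $v-1$, and these components are stable. Let $\theta\neq 0$ be homogeneous of degree $N$, and let $(a,b)$ be the first pair with $\theta_{a,b}\ne0$. By stability and symmetry, $\theta_{a,b}$ is divisible by $\prod(u_s-v_t)$, so $ab\le N$. The quotient is a unique integer combination of products of a Schur polynomial in $u-1$ with one in $v-1$. By Lemma~\ref{lem:kappa}(2), a unique combination of the $\kappa^\circ$ of type $(a,b)$ agrees with $\theta$ for $m'\le b$. Subtract it and repeat. The bound $ab\le N$ ends the process, and the same triangularity gives linear independence. Only finitely many $\kappa^\circ$ have a given degree, so the first claim follows.

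The group $\K_0(F_r)$ is free on the dual basis. Expanding $z^i=\sum_c\binom ic(z-1)^c$ gives
\[
\kappa(I|J)=\sum_{I',J'}\det\Big(\tbinom{i_\mu}{i'_{\mu'}}\Big)\det\Big(\tbinom{j_\nu}{j'_{\nu'}}\Big)\,\kappa^\circ(I'|J'),
\]
where the sum is over basis elements of the same type. Products of binomial coefficients are a basis for the integer-valued polynomials in several variables. Hence the coefficients displayed above, as functions of $(I,J)$, are a basis of $\Alt_{a,b}$. So the map in the statement carries a basis to a basis. It is $A$-linear by Lemma~\ref{lem:kappa}(3) and~\eqref{eq:linear}.
\end{proof}

\subsection{Inputs of odd degree}\label{sec:odd}

Let $\sigma\in\K^1(S^1)$ be a generator. The class $\sigma L$ gives a map $\Sigma\CP^\infty_+\to\U$, and the Pontryagin ring $\K_*(\U)$ is the exterior algebra on the resulting copy of $A$. For $i\in\Z$, let $\beta^i\in\K^1(\U)$ be the functional that is evaluation at $i$ on $A$ and zero on decomposables. It is the additive operation with $\beta^i(\sigma L)=\sigma L^i$. Write $\beta^I=\beta^{i_1}\cdots\beta^{i_d}$ for $I\in\Z^d$.

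\begin{prop}\label{prop:odd}
The operation $\beta^I$ is homogeneous of weight $|I|$. Pairing with these operations identifies $\K_*(\U)$ with the sum over $d\ge0$ of the antisymmetric integer-valued polynomials on $\Z^d$, where $f\in A$ acts by $f(|I|)$.
\end{prop}

\begin{proof}
The classes $x=\sum_{s=1}^{d'}\sigma_sL_s$ on $(S^1\times\CP^\infty)^{d'}$ give maps to $\U$ that are jointly surjective in K-homology. We have $\beta^i(x)=\sum\sigma_sL_s^i$, which proves homogeneity. The coefficient of $\sigma_1\cdots\sigma_{d'}$ in $\beta^I(x)$ is $\det(L_s^{i_t})$ if $d=d'$, and zero otherwise. So $f_1\wedge\dots\wedge f_d$ maps to $\pm\det(f_s(i_t))$, and a basis goes to a basis.
\end{proof}

For the Hopf bundle $h$ on $S^2$ and $i\ge1$, one computes $\lambda^i((h-1)L)=(-1)^{i-1}(h-1)L^i$. Hence $\beta^i$ and $\beta^{-i}$ are, up to sign, obtained by looping $\lambda^i$ and $\blam^i$. Looping the determinant gives $\beta^0$.

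\section{Extending homogeneous operations to twisted K-theory}\label{sec:descent}

\subsection{The universal twisted class}

We use the homotopical model of twisted K-theory \cite{ABG10}, which agrees with the operator model of \cite{AS04} by \cite{AGG14,HS20}. The group $P$ acts on $\KU$ by module maps. If $\widetilde X\to X$ is the principal $P$-bundle classified by $\tau$, set
\[
T_n(X)=(\KU\wedge\widetilde X_+)\wedge_{\KU\wedge P_+}\KU,
\]
where $P$ acts on the last factor through its $n^{\rm th}$ power. Then $\K^{j+n\tau}(X)$ is the group of homotopy classes of $\KU$-module maps $T_n(X)\to\Sigma^j\KU$, so there is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(\pi_{j-1}T_n(X),\Z)\to\K^{j+n\tau}(X)\to\Hom(\pi_jT_n(X),\Z)\to0.
\end{equation}

Let $F$ be a $P$-space whose components have finite type, and let $Y=F_{hP}\to BP=K(\Z,3)$ be its homotopy quotient. An \emph{input} on $(X,\tau)$ is a homotopy class of lifts of $\tau$ to $Y$. For $F=\Z\times B\U$ or $F=\U$, an input is a class in $\K^\tau(X)$ or $\K^{1+\tau}(X)$. For products of these spaces it is a tuple of classes.

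Every input on a finite complex is pulled back from a finite subcomplex $Y_\alpha$ of a CW model for $Y$, and two such presentations become homotopic in a larger finite subcomplex. So the operations on inputs with values in $\K^{j+n\tau}$ form the group
\begin{equation}\label{eq:lim}
\varprojlim_\alpha\K^{j+n\tau}(Y_\alpha).
\end{equation}
The components of $Y$ have finite type. By cellular approximation, the inverse limit topology is the topology described in the introduction.

\begin{prop}\label{prop:descent}
Suppose that $\K_*(F)$ is a free abelian group. Suppose also that $k-n\in A$ acts injectively on $\K_*(F)$, or that $F$ has a $P$-fixed basepoint and $k-n$ acts injectively on reduced K-homology. Then
\[
\pi_*T_n(Y)\simeq\big(\K_*(F)\otimes_A\Z(n)\big)\oplus V
\]
is torsion-free, where $V$ is zero or a copy of $\Q$ in odd degree. Restriction to $F$ identifies \eqref{eq:lim} with $\Hom(\K_j(F)\otimes_A\Z(n),\Z)$ as a topological group.
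\end{prop}

\begin{proof}
Since $\widetilde Y\simeq F$, the K\"unneth spectral sequence \cite[IV.4.1]{EKMM97} reads
\[
\Tor^A_s(\K_t(F),\Z(n))\Rightarrow\pi_{s+t}T_n(Y).
\]
In the unpointed case, Lemma~\ref{lem:tor} shows that it is concentrated in $s=0$ and is torsion-free there. In the pointed case, $BP$ is a retract of $Y$ over $BP$, and the same argument applies to the complementary summand. For $BP$ itself, Lemma~\ref{lem:tor} leaves only $\Tor_0$ and, when $n=0$, the group $\Tor_1^A(\Z(0),\Z(0))=\Q$; compare \cite{AH68}. This proves the first claim.

The groups $\pi_*T_n(Y_\alpha)$ are finitely generated in each degree, and their colimit $\pi_*T_n(Y)$ is torsion-free. So for each $\alpha$ there is an $\alpha'$ such that $\pi_*T_n(Y_\alpha)\to\pi_*T_n(Y_{\alpha'})$ factors through a free abelian group. Hence the $\Ext$ terms in~\eqref{eq:uct} form a pro-zero system. It follows that~\eqref{eq:lim} is isomorphic, with its topology, to
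\[
\varprojlim_\alpha\Hom(\pi_jT_n(Y_\alpha),\Z)=\Hom(\pi_jT_n(Y),\Z).
\]
Finally, $\Hom(V,\Z)=0$, and the edge map of the spectral sequence is induced by $F\to Y$.
\end{proof}

\subsection{The group of operations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F$ be a product of copies of $\Z\times B\U$ and $\U$, pointed by the zero class. By Propositions~\ref{prop:even} and~\ref{prop:odd} and the K\"unneth theorem, $\K_*(F)$ is a free abelian group that splits into modules of polynomials. On each summand $k$ acts by the sum of the variables plus a constant, since weights add under products of operations. The only summand without variables is spanned by the basepoint. On every other summand, $k-n$ is multiplication by a nonzero polynomial. So Proposition~\ref{prop:descent} applies. By~\eqref{eq:linear}, which holds equally for this $F$, the functionals on $\K_j(F)\otimes_A\Z(n)$ are exactly the homogeneous operations.
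\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Combine Theorem~\ref{thm:B} and Proposition~\ref{prop:even} with the isomorphism
\[
\Alt_{a,b}\otimes_A\Z(n)\simeq\Alt_{a,b}(n)
\]
from Lemma~\ref{lem:interp}. That lemma requires $a+b\ge1$. For $a=b=0$, both sides are $\Z$ if $n=0$. If $n\ne0$, the hyperplane is empty, and the left side vanishes because it is torsion-free and killed by $n$. The statement about the filtration follows from Lemma~\ref{lem:kappa}(2), applied to the first type that occurs in the expansion of an operation in the basis $\kappa^\circ$.
\end{proof}

\begin{cor}
The additive operations $\K^\tau\to\K^{n\tau}$ are the integer multiples of the Adams operation $\psi^n$. In particular, the only natural additive automorphisms of $\K^\tau$ are $\pm1$.
\end{cor}

\begin{proof}
An ordinary additive operation is determined by its values on line bundles, and homogeneity gives $\theta(L)=L^n\theta(1)$. Conversely, $\psi^n$ is homogeneous, and its extension is additive by Theorem~\ref{thm:B} for two inputs.
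\end{proof}

\subsection{Integral lifts of Koschorke classes}

The Koschorke class $k_{a,b}\in{\rm H}^{2ab}(F_r;\Z)$ vanishes on $[E]-[E']$ when ${\rm rank}\,E'<b$. When ${\rm rank}\,E'=b$ it is the Euler class of $\Hom(E,E')$. The triangularity in Proposition~\ref{prop:even} shows that these properties characterize it. So, up to sign, $k_{a,b}$ is the leading term of the Chern character of
\[
\kappa^\circ_{a,b}=\kappa^\circ(0,1,\dots,a-1\,|\,0,1,\dots,b-1).
\]

\begin{prop}
Let $(a,b)\ne(0,0)$ and $g=\gcd(a,b)$. A nonzero multiple $c\,k_{a,b}$ is the leading term of the Chern character of an operation of weight $n$, restricted to the trivial twist, if and only if $g/\gcd(g,n)$ divides $c$.
\end{prop}

\begin{proof}
The other basis elements of type $(a,b)$ have higher degree. By Theorem~\ref{thm:C}, the possible values of $c$ are therefore the coefficients of $\kappa^\circ_{a,b}$ in operations of weight $n$. By Lemma~\ref{lem:interp}, these form the subgroup of $\Z$ generated by the coefficients in the $\kappa(I|J)$ with $w(I,J)=n$. By Lemma~\ref{lem:kappa}(2) and the Weyl character formula, this subgroup consists of the dimensions of virtual representations of $\U(a)\times\U(b)$ on which the diagonal circle acts with weight $n'=n-ab$. Note that $\gcd(g,n')=\gcd(g,n)$.

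Taking the determinant of such a representation of dimension $c$ shows that $n'c\in a\Z+b\Z$. This gives the divisibility. Conversely, fix a prime $p$. Exchanging the factors if necessary, assume $v_p(a)=v_p(g)$, and let $q$ be the $p$-part of $\gcd(g,n')$. The virtual representation $\psi^{n'/q}\lambda^q(\mathbb C^a)$ has weight $n'$. Its dimension $\binom aq$ has $p$-adic valuation $v_p(g)-v_p(q)$, as required.
\end{proof}

For example, the least multiple of $k_{b,b}$ that lifts to an internal operation is $b\,k_{b,b}$.

\section{Density of power operations}\label{sec:density}

By Theorem~\ref{thm:B} we may now work with homogeneous operations in ordinary K-theory.

\subsection{Koschorke operations with one negative index}

Let $\cL_n\subset R_n$ be the span of the monomials with at most one factor of the form $\blam^i$. On classes of rank $r$, the determinant is invertible and homogeneous of weight $r$.

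\begin{lem}\label{lem:residue}
Suppose that $J=(j,J')$, that $I$ and $J'$ have nonnegative entries, and that $w(I,J)=n$. Then
\[
\kappa(I|J)\in\Lambda_n+\det\cdot\,\cL_{n-r}.
\]
\end{lem}

\begin{proof}
Consider the matrix defining the rank $r+1$ operation $\kappa(I|J')$ in the variables $(z,u|v)$. Its first row is $((z-v_t)^{-1},z^{i_\mu})$, and the other rows do not involve $z$. Multiply this row by $z^j$ and sum the residues at $z=v_1,\dots,v_{m'}$. The result is $(v_t^j,0)$, which is row $m+1$ of the matrix defining $\kappa(I|J)$. We also have
\[
C(u|v)=C(z,u|v)\,\frac{\prod_s(u_s-z)}{\prod_t(z-v_t)}.
\]
Moving the row into place contributes $(-1)^m$, and so
\begin{equation}\label{eq:residue}
\kappa(I|J)(u|v)=(-1)^r\sum_{t}\Res_{z=v_t}\ z^j\,\frac{\prod_s(u_s-z)}{\prod_{t'}(v_{t'}-z)}\,\kappa(I|J')(z,u|v)\,dz.
\end{equation}
By Lemma~\ref{lem:kappa}(4), $\kappa(I|J')(z,u|v)$ lies in $\Lambda[z]$. The remaining poles of the form in~\eqref{eq:residue} are thus at $0$ and $\infty$. There the quotient of products has the respective expansions
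\[
\det\cdot\sum_{c\ge0}(-z)^c\,\blam^c\qquad\text{and}\qquad\sum_{c\ge0}(-z)^{r-c}\lambda^c.
\]
Counting weights, the residue at $0$ lies in $\det\cdot\,\cL_{n-r}$ and the residue at $\infty$ lies in $\Lambda_n$. Both expressions are independent of $m$. The residue theorem finishes the proof.
\end{proof}

\begin{prop}\label{prop:onerank}
If $r\le0$ and $n<|r|$, then $\cL_n$ is dense in $\Op_r(n)$. The subgroup $\Z\cdot\det^{-1}+\cL_0$ is dense in $\Op_0(0)$.
\end{prop}

\begin{proof}
Put $n'=n+r$, so that $n'<0$ in the first statement and $n'=r=0$ in the second. We go through the factors of $\Op_r(n')$ in Theorem~\ref{thm:C}, noting that $b\ge a$.

Suppose $a+b\ge2$. The points of $\{w=n'\}$ at which $j_1$ is negative and all other coordinates are positive form a thick subset in the sense of Definition~\ref{defn:thick}. Indeed, one can add a large multiple of any modulus to the other coordinates and compensate in $j_1$. By Lemma~\ref{lem:interp}, the corresponding $\kappa(I|J)$ span a dense subgroup of the factor, and Lemma~\ref{lem:residue} applies to them. If $(a,b)=(0,1)$, the factor is generated by one operation, to which Lemma~\ref{lem:residue} also applies. If $(a,b)=(0,0)$, the factor is zero for $n'\neq 0$ and consists of the constants for $n'=0$.

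So $\Lambda_{n'}+\det\cdot\,\cL_n$ is dense in $\Op_r(n')$. We have $\Lambda_{n'}=0$ for $n'<0$ and $\Lambda_0=\Z$. Multiplication by $\det^{-1}$ is a homeomorphism $\Op_r(n')\to\Op_r(n)$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Apply Proposition~\ref{prop:onerank} with $r=0$ and $n=-1$, and precompose with $x\mapsto\overline x$.
\end{proof}

\subsection{Separating ranks}

Let $\epsilon_r\colon R\to\Z$ be evaluation on the class $r$ over a point. It sends both $\lambda^i$ and $\blam^i$ to $\binom ri$.

\begin{lem}\label{lem:ranks}
For $r\ne r'$ there is a $y\in R_0$ with $\epsilon_r(y)=1$ and $\epsilon_{r'}(y)=0$.
\end{lem}

\begin{proof}
As $R_0$ contains the constants, it is enough to show that $\epsilon_r-\epsilon_{r'}$ maps $R_0$ onto $\Z$. Otherwise $\epsilon_r$ and $\epsilon_{r'}$ agree on $R_0$ modulo some prime $p$. Let $c_i,c_i'\in\F_p$ be the coefficients of $(1+T)^r$ and $(1+T)^{r'}$. The monomial $\lambda^i\blam^i$ shows that $c_i=0$ if and only if $c_i'=0$. Hence $r$ and $r'$ are both nonzero and have the same $p$-part $q$, namely the least positive $i$ with $c_i\ne0$. The monomials $\lambda^{qi}(\blam^q)^i$ give $c_{qi}c_q^i=c'_{qi}(c'_q)^i$ for all $i$. This says that
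\[
(1+c_qT)^{r/q}=(1+c_q'T)^{r'/q}
\]
in $\F_p(T)$. Comparing degrees gives $r=r'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Precomposition with $x\mapsto-x$ is a homeomorphism $\Op_r(n)\to\Op_{-r}(n)$, and precomposition with $x\mapsto\overline x$ is a homeomorphism $\Op_r(n)\to\Op_r(-n)$. Both preserve the image of $R$. Unless $r=n=0$, one of $\pm n$ is less than $|r|$. So Proposition~\ref{prop:onerank} shows that $R_n$ is dense in $\Op_r(n)$ for all $(r,n)\ne(0,0)$.

For the remaining case, define a continuous homomorphism
\[
\chi(\theta)=\langle c_1(\theta(h-1)),[S^2]\rangle,\qquad \chi({\det}^{\pm1})=\pm1.
\]
A nonconstant monomial of weight zero has at least two factors, and each factor takes $h-1$ to a reduced class on $S^2$. So $\chi$ vanishes on $R_0$. Any $\theta\in\Op_0(0)$ is a limit of operations $c\det^{-1}+y$ with $y\in R_0$, and eventually $c=-\chi(\theta)$. Hence the closure of $R_0$ in $\Op_0(0)$ is the kernel of $\chi$.

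Next we treat several ranks at once. Let $\theta\in\Op(n)$, with $\chi(\theta)=0$ if $n=0$, and fix $N$. For $|r|\le N$, choose $f_r\in R_n$ that agrees with $\theta$ on the $N$-skeleton of $F_r$. A product of elements from Lemma~\ref{lem:ranks} gives $y_r\in R_0$ with $\epsilon_r(y_r)=1$ and $\epsilon_{r'}(y_r)=0$ for the other $|r'|\le N$. Classes of rank zero on these skeleta form a nilpotent ideal. So for large $c$, the polynomial $e_r=1-(1-y_r^c)^c$ equals $1$ on the skeleton of $F_r$ and $0$ on the others. Then $\sum_re_rf_r\in R_n$ agrees with $\theta$ on all of them. This proves the integral statements.

Rationalizing~\eqref{eq:uct} shows that the operations with values in $\K^{n\tau}\otimes\Q$ form the group $\Hom(\pi_0T_n(Y),\Q)=\prod_{a,b}\Hom(\Alt_{a,b}(n),\Q)$. By Lemma~\ref{lem:interp}, the $\Q$-span of the integral operations is dense in it. The rational statement follows.
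\end{proof}

Inputs of odd degree are simpler.

\begin{prop}
The products $\beta^{i_1}\cdots\beta^{i_d}$ of weight $n$ with all $i_s\ne0$ span a dense subgroup of the operations $\K^{1+\tau}\to\K^{*+n\tau}$ when $n\ne0$. For $n=0$ this holds after adjoining the single operation $\beta^0$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:B}, Proposition~\ref{prop:odd} and Lemma~\ref{lem:interp}. For $d\geq 1$, the points of $\{|I|=n\}$ with no zero coordinate form a thick subset unless $d=1$ and $n=0$. The summand $d=0$ contributes only the constants in weight zero.
\end{proof}

\section{Torsion twists and graded twists}\label{sec:variants}

\subsection{Twists of bounded order}

Fix $N\ge1$ and consider twists $\tau$ with a chosen trivialization of $N\tau$, that is, maps $X\to K(\Z/N,2)$. The trivialization is a twisted line bundle $D\in\K^{N\tau}(X)$. Multiplication by powers of $D$ identifies weights that agree modulo $N$. In this setting conjugation is no longer needed.

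\begin{prop}
On classes of rank $r$, the operations $f\cdot D^l$ with $l\in\Z$ and $f\in\Lambda_{n-Nl}$ span a dense subgroup of the operations of weight $n$ for these twists.
\end{prop}

\begin{proof}
The inputs are represented by $F=F_r\times P$, where $P$ acts on the second factor through its $N^{\rm th}$ power. Pairing with the operations $\kappa(I|J)D^l$ splits $\K_0(F)$ into the modules $\Alt_{a,b}\otimes A$, on which $k$ acts by $w(I,J)+Nl$. So Proposition~\ref{prop:descent} applies.

If $a+b\ge1$, the points of $\{w+Nl=n\}$ at which $I$ and $J$ are nonnegative form a thick subset. Lemmas~\ref{lem:interp} and~\ref{lem:kappa}(4) then handle this summand. The summand $a=b=0$ contributes the series $g\in\Z[[D-1]]$ with $g(L^ND)=L^ng(D)$. Such a series equals $g(1)D^{n/N}$. The binomial coefficients of $n/N$ have unbounded denominators unless $N$ divides $n$, so $g$ is a multiple of some $D^l$.
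\end{proof}

\subsection{Graded twists}

For a real line bundle $\ell$ on $X$ and $e\ge0$, set
\[
\K^{j+\tau+e\ell}(X)=\K^{j+e+\tau}(D(e\ell),S(e\ell)),
\]
using the disk and sphere bundles. The Thom isomorphism for the complex line bundle $2\ell$ lets us read $e$ modulo $2$. For $e=1$ this is graded twisted K-theory in the sense of Donovan and Karoubi; see \cite{Kar07}. The double cover $\pi\colon S(\ell)\to X$ has a Gysin sequence
\[
\K^{j-1+\tau+(e+1)\ell}(X)\xrightarrow{\eta}\K^{j+\tau+e\ell}(X)\xrightarrow{\pi^*}\K^{j+\tau}(S(\ell))\xrightarrow{\pi_!}\K^{j+\tau+(e+1)\ell}(X)\xrightarrow{\eta}\cdots.
\]
The map $\eta$ is nilpotent on a finite complex, because a large multiple of $\ell$ has a nowhere vanishing section.

A \emph{graded operation} of weight $n$ is a natural map $\K^{j+\tau+\ell}\to\K^{j'+n\tau+e\ell}$. Taking $\ell$ trivial gives its \emph{underlying} operation. In the other direction, an operation $\theta$ has a \emph{transfer} $\pi_!\circ\theta\circ\pi^*$ for each $e$. We call $\kappa(I|I)$ and $\beta^I$, for $I\in\Z^d$, the \emph{self-conjugate} operations of \emph{sign} $(-1)^d$. Here $\kappa(I|I)$ is extended by zero to nonzero ranks. Precomposition with $x\mapsto-x$ multiplies a self-conjugate operation by its sign.

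\begin{thm}
Each self-conjugate operation of weight $n$ and sign $(-1)^e$ underlies a graded operation with target twist $n\tau+e\ell$. Choose one such extension for each. Their images under the powers $\eta^c$, $c\ge0$, together with the transfers, span a dense subgroup of the graded operations of weight $n$.
\end{thm}

\begin{proof}
Let $F$ be $\Z\times B\U$ or $\U$ according to the degree $j\in\{0,1\}$ of the input. The group $C_2$ acts on $F$, commuting with $P$ and inducing $x\mapsto-x$. The universal graded class lives on $Z=Y_{hC_2}$, and its double cover is $\pi\colon Y\to Z$. Put $M=\K_*(F)\otimes_A\Z(n)$, and let $\iota_e$ be $(-1)^e$ times the involution induced by $x\mapsto-x$. By Lemma~\ref{lem:interp}, $M$ is free abelian, and elements of $M\otimes\Q/\Z$ are $\Q/\Z$-valued functions on the hyperplanes of weight $n$.

\emph{Step 1.} Suppose that $y\in M\otimes\Q/\Z$ satisfies $(1+\iota_e)y=0$ and pairs trivially with the self-conjugate operations of sign $(-1)^e$. We claim that $y$ is in the image of $1-\iota_e$.

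For $j=1$, the involution acts on each summand by a sign. Where this sign is $+1$, the component of $y$ is zero. Where it is $-1$, the map $1-\iota_e=2$ is onto. The same applies for $j=0$ to the type $(0,0)$. The components of nonzero rank are exchanged in pairs, so the claim holds for them, and it is clear for odd torsion.

There remains a $2$-primary function $y$ of type $(b,b)$ with $b\ge1$. It extends to an antisymmetric function on $\Z^{2b}$ that is periodic modulo a power $q$ of $2$ and vanishes when $I$ or $J$ has a repeated entry. Expand $y$ in the antisymmetrized indicator functions $\delta_{I,J}$ of those residue classes modulo $2q$ that meet the hyperplane. By~\eqref{eq:indicator}, their $2$-primary multiples belong to $M\otimes\Q/\Z$. Lemma~\ref{lem:kappa}(5) gives
\[
\iota_e\delta_{I,J}=(-1)^{e+b}\delta_{J,I}.
\]
The terms that are exchanged in pairs lie in the image of $1-\iota_e$, and so do the terms $\delta_{I,I}$ when $e+b$ is odd. For a term $\delta_{I,I}$ we have $2|I|+b\equiv n$ modulo $2q$. So $I$ is congruent modulo $q$ to some $I'$ with $w(I',I')=n$, and the coefficient of $\delta_{I,I}$ is $y(I',I')$. When $e+b$ is even this vanishes by hypothesis. The claim is proved.

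\emph{Step 2.} We construct the extensions. The obstructions to extending an $\iota_e$-invariant class of degree $j'$ from $Y$ to $Z$ lie in the groups
\[
{\rm H}^{s+1}(C_2;\K^{j'-s+n\tau}(Y)),\qquad s\ge1,
\]
for the action $\iota_e$. By~\eqref{eq:uct} and Proposition~\ref{prop:descent}, the coefficients are $\Hom(M,\Z)$ up to a rational summand, which contributes nothing. For $\beta^I$ we have $j'\equiv e$, so $\iota_e$ acts on these torsion-free coefficients by $(-1)^s$ and the groups vanish.

For $\kappa(I|I)$ we have $e\equiv n$ by~\eqref{eq:w}, and only even $s$ occur. There are no self-conjugate operations of weight $n$ with the opposite sign. So Step~1, applied to $\iota_{e+1}=-\iota_e$, shows that the Tate cohomology group $\widehat{\rm H}^0(C_2;M\otimes\Q/\Z)$ vanishes. Thus $\widehat{\rm H}^{\rm odd}(C_2;M)=0$. As $M$ is free, $\widehat{\rm H}^i(C_2;\Hom(M,\Z))$ is the character group of $\widehat{\rm H}^{-i}(C_2;M)$. Hence the obstruction groups vanish in this case too.

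\emph{Step 3.} We prove density. The twisted K-groups of a finite subcomplex of $Z$ are finitely generated, and their character groups are the dual K-homology groups with $\Q/\Z$ coefficients. If density failed, some nonzero class $y$ in the $\Q/\Z$-homology of $Z$ would pair trivially with all the listed operations. Such classes are preserved by the dual of $\eta$, since $\eta\pi_!=0$. This dual is locally nilpotent, so we may assume that it kills $y$.

The Gysin sequence then gives $y=\pi_*y'$ with $y'\in M\otimes\Q/\Z$. The operation underlying the transfer of $\theta$ is $\pm(1+\iota_e)\theta$, so $y'$ satisfies the hypotheses of Step~1. Since $\pi_*(1-\iota_e)=0$, we conclude that $y=0$, a contradiction.
\end{proof}

\appendix

\section{Integer-valued polynomials}\label{sec:appendix}

\subsection{Evaluation modules}

The following is the algebraic mechanism behind the universal coefficient theorem of \cite{Kho11}.

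\begin{lem}\label{lem:tor}
Let $M$ be an $A$-module that is torsion-free as an abelian group. Then $M\otimes_A\Z(n)$ is torsion-free, $\Tor^A_1(M,\Z(n))$ is the kernel of $k-n$ on $M\otimes\Q$, and the higher $\Tor$ groups vanish.
\end{lem}

\begin{proof}
Let $E=M\otimes^{\mathbb L}_A\Z(n)$, and let $p$ be a prime. Every $f\in A/p$ satisfies $f^p=f$, so every $A/p$-module is flat. Therefore
\[
E\otimes^{\mathbb L}_\Z\F_p\simeq M/p\otimes^{\mathbb L}_{A/p}\F_p
\]
is concentrated in degree zero. It follows that $p$ is injective on ${\rm H}_0(E)$ and bijective on ${\rm H}_s(E)$ for $s>0$. The latter groups are thus rational, and can be computed over $A\otimes\Q=\Q[k]$ from the Koszul complex of $k-n$.
\end{proof}

\subsection{Interpolation on a hyperplane}

Let $q$ be a power of a prime $p$. Since $(1+T)^q\equiv1+T^q$ modulo $p$, an integer-valued polynomial of degree less than $q$ is, modulo $p$, periodic with period $q$ in each variable. Similarly, it is periodic modulo any power of $p$, with period a sufficiently large power of $p$. In particular,
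\begin{equation}\label{eq:indicator}
\delta(k)=\binom{k-n-1}{q-1}\in A
\end{equation}
reduces modulo $p$ to the indicator function of $n+q\Z$, and $\delta(n)=\pm1$. The power $\delta^{p^c}$ reduces to the same indicator function modulo $p^c$.

Let $W$ be a product of symmetric groups permuting blocks of coordinates of $\Z^d$, where $d\ge1$. Let $w\colon\Z^d\to\Z$ be a $W$-invariant affine function in which some coordinate has coefficient $1$. Write $\Alt$ for the $W$-antisymmetric integer-valued polynomials on $\Z^d$, with $f\in A$ acting by $f\circ w$. Write $\Alt(n)$ for the $W$-antisymmetric integer-valued polynomial functions on $H=w^{-1}(n)$.

\begin{defn}\label{defn:thick}
A subset $S\subset H$ is \emph{thick} if, for every $q\ge1$, each point of $H$ is congruent modulo $q$ to a point of $S$.
\end{defn}

\begin{lem}\label{lem:interp}
Restriction to $H$ gives an isomorphism $\Alt\otimes_A\Z(n)\simeq\Alt(n)$, and this group is free abelian. If $S\subset H$ is thick, the evaluations at points of $S$ span a dense subgroup of $\Hom(\Alt(n),\Z)$. Their $\Q$-span is dense in $\Hom(\Alt(n),\Q)$.
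\end{lem}

\begin{proof}
Put $M=\Alt\otimes_A\Z(n)$, which is torsion-free by Lemma~\ref{lem:tor}. Suppose that $\phi\in\Alt$ vanishes modulo $p$ on $S$, and choose a power $q$ of $p$ greater than $\deg\phi$. By periodicity and thickness, $\phi$ vanishes modulo $p$ on $H$. Shifting the coordinate with coefficient $1$ shows that it vanishes modulo $p$ wherever $w\equiv n$ modulo $q$. With $\delta$ as in~\eqref{eq:indicator}, all values of $(\delta\circ w)\phi$ are then divisible by $p$, so $(\delta\circ w)\phi\in p\,\Alt$. This element represents $\pm\phi$ in $M$. We have shown that
\begin{equation}\label{eq:pure}
\text{an element of $M$ that vanishes modulo $p$ on $S$ lies in $pM$.}
\end{equation}

If $\phi$ vanishes on $H$, then it is divisible by $w-n$ over $\Q$. Its class in $M$ is therefore torsion, and hence zero. So $M\to\Alt(n)$ is injective. An element of $\Alt(n)$ extends to a rational polynomial on $\Z^d$, which we may antisymmetrize, so the cokernel is torsion. By~\eqref{eq:pure} with $S=H$, the cokernel is also torsion-free. This proves the isomorphism.

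Let $M_N\subset\Alt(n)$ be the subgroup of functions of degree at most $N$ on $H$. These subgroups are finitely generated and saturated, and they exhaust $M$. So $M$ is free. By~\eqref{eq:pure}, the evaluations at points of $S$ span $\Hom(M_N,\F_p)$ for every prime $p$. Hence they span $\Hom(M_N,\Z)$, and both density statements follow.
\end{proof}

\end{document}
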